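\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage{hyperref}

\newcommand{\iso}{\cong}
\newcommand{\kk}{{\bm{k}}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\co}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

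\begin{document}

\title[Arithmetic volumes for arbitrary lattices]{Arithmetic volumes of unitary Shimura curves for arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an exact formula for the arithmetic volume of the Hodge bundle on the Shimura curve attached to any lattice in a hermitian space of signature $(1,1)$ over any quadratic imaginary field. The term at a prime $p$ is read off from the mean $p$-adic valuation of the hermitian form on the lattice and on its dual. We evaluate it in closed form for every lattice over the maximal order, including at $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

Howard \cite{How} found the arithmetic volume of the $\mathrm{GU}(1,1)$ Shimura curve attached to a self-dual hermitian lattice over a field of odd discriminant. We remove both hypotheses, and we do not require the lattice to be stable under the maximal order. The result covers every Shimura or modular curve of abelian surfaces with quaternionic multiplication, whatever the order and the polarization.

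\subsection{Arithmetic volumes}

In this paper an \emph{arithmetic surface} is a regular integral scheme $\X$ of dimension $2$, projective and flat over $\Z$. Let $A\to\X$ be a semi-abelian scheme with zero section $e$, whose generic fiber is an abelian surface. Put
\[
\Omega_A=e^*\Omega^1_{A/\X},\qquad \omega_A=\det\Omega_A .
\]
At a complex point $x$ with abelian fiber, the formula
\begin{equation}\label{metric}
\|s\|^2=\frac{1}{(2\pi)^2}\left|\int_{A_x(\C)}s\wedge\overline s\,\right|
\end{equation}
defines a metric on $\omega_A$, and we obtain the metrized Hodge bundle $\widehat\omega_A$. In our families the metric is smooth except for logarithmic singularities at the cusps, if there are any. We use the extension of the Arakelov pairing to such metrics due to Bost \cite{Bos} and K\"uhn \cite{Kuh}, and set
\[
\hgt(A)=\frac{\langle\widehat\omega_A,\widehat\omega_A\rangle}{\deg(\omega_A)},
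\]
where the denominator is the total degree on $\X(\C)$. By the projection formula, $\hgt(A)$ is unchanged by pullback along a surjection of arithmetic surfaces.

\subsection{Unitary Shimura curves}\label{ss:intro curves}

Let $\kk\subset\C$ be a quadratic imaginary field of discriminant $-D$, let $(W,\langle-,-\rangle)$ be a $\kk$-hermitian space of signature $(1,1)$, and let $L\subset W$ be any $\Z$-lattice of rank $4$. Let $\mathcal H$ be the disc of negative lines in $W_\R$. A point $z\in\mathcal H$ defines a new complex structure on $W_\R$, equal to $i$ on $z^\perp$ and to $-i$ on $z$. The tori $W_\R/L$ then form a family of abelian surfaces
\[
A_L\to C_L=\mathrm U(L)\backslash\mathcal H
\]
over a complex orbifold. The order $\{a\in\kk:aL\subset L\}$ acts on $A_L$, and a multiple of the imaginary part of the hermitian form polarizes it.

After passing to a finite cover, this family extends to a semi-abelian scheme over an arithmetic surface; see \S\ref{ss:models}. Thus $\hgt(A_L)$ is defined, and we put
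\[
\widehat\vol(\widehat\omega_{A_L/C_L})=\deg_\C(\omega_{A_L/C_L})\cdot\hgt(A_L).
\]
Suppose that $C_L$ has a proper regular model over $\Z$, as a stack, on which $A_L$ extends to a semi-abelian scheme. Then this number is the self-intersection of the Hodge bundle on that model. In particular it agrees with the volume of \cite{How} in the cases considered there. The orbifold degree $\deg_\C$ is a classical covolume, recalled in \eqref{degree}.

Write $Q(x)=\langle x,x\rangle$, and let $L^\vee$ be the dual of $L$ under the \emph{$\Q$-bilinear} form $[x,y]=\Tr_{\kk/\Q}\langle x,y\rangle$. For a prime $p$ set
\[
\mu_p(L)=\int_{L\otimes\Z_p}\ord_p Q(x)\,dx ,
\]
where $dx$ is the Haar measure of total mass $1$. Equivalently, $-\mu_p(L)\log(p)$ is the derivative at $s=0$ of Igusa's local zeta function $\int|Q(x)|_p^s\,dx$. Define
\begin{equation}\label{delta}
\delta_p(L)=\frac{p+2}{p^2-1}-\frac{\mu_p(L)+\mu_p(L^\vee)}{2}.
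\end{equation}
Let $\mathfrak n(L)$ be the positive generator of the subgroup of $\Q$ generated by $Q(L)$. The \emph{level} of $L$ is the positive integer
\[
N=\mathfrak n(L)^{-1}\,\mathfrak n(L^\vee)^{-1}.
\]
Neither $N$ nor $\delta_p(L)$ changes if the form is rescaled. We will see that $\delta_p(L)$ is a rational number, which vanishes unless $p\mid N$.

\begin{bigtheorem}\label{thmA}
For every $\kk$, every $W$, and every $\Z$-lattice $L\subset W$,
\[
\widehat\vol(\widehat\omega_{A_L/C_L})=-\deg_\C(\omega_{A_L/C_L})\left(1+\frac{2\zeta'(-1)}{\zeta(-1)}-\sum_{p\mid N}\delta_p(L)\log(p)\right).
\]
\end{bigtheorem}

Proposition \ref{prop:gauss} reduces $\delta_p(L)$ to finitely many quadratic Gauss sums. For lattices over the maximal order there is a closed formula. If $p\mid D$, let $p^\circ$ be $p$ or $-p$ according as $W\otimes\Q_p$ is isotropic or not. If $p\nmid D$, let $p^\circ$ be $p$ or $-p$ according as $p$ is split or inert in $\kk$.

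\begin{bigtheorem}\label{thmB}
Let $L\subset W$ be any $\co_\kk$-lattice, and suppose that $m=\ord_p(N)$ is positive. Then
\[
\delta_p(L)=\frac m2+\frac{1}{p^2-1}\cdot
\begin{cases}
(p^\circ)^{1-m}-p^\circ & \mbox{if }p\nmid D,\\[2pt]
1-p^\circ p^{1-m} & \mbox{if }p\mid D.
\end{cases}
\]
\end{bigtheorem}

When $m=1$ both cases give $\delta_p(L)=\frac12\cdot\frac{p^\circ-1}{p^\circ+1}$. If $L$ is self-dual for the hermitian form, then $L^\vee=(-D)^{-1/2}L$ and $N=D/\mathfrak n(L)^2$, while $\mathfrak n(L)$ divides $\gcd(2,D)$. For odd $D$ we therefore recover \cite[Theorem A]{How} and its isotropic counterpart. For even $D$ the terms at odd primes are the same, and $\delta_2(L)$ is given by the following table, in which $\epsilon=2^\circ/2$.
\[
\begin{array}{c|cc}
 & \mathfrak n(L)=1 & \mathfrak n(L)=2\\ \hline
\ord_2(D)=2 & (4-\epsilon)/3 & 0\\
\ord_2(D)=3 & (11-\epsilon)/6 & (5-4\epsilon)/6
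\end{array}
\]

Let $B$ be the quaternion algebra over $\Q$ ramified at exactly those primes where $W$ is anisotropic.

\begin{bigcorollary}\label{corC}
Every $\Z$-lattice $L\subset W$ satisfies
\[
\hgt(A_L)\ \ge\ -1-\frac{2\zeta'(-1)}{\zeta(-1)}+\frac12\sum_{p\mid\disc(B)}\frac{p+1}{p-1}\log(p),
\]
with equality if and only if $N=\disc(B)$. Moreover,
\[
\hgt(A_L)=\tfrac12\log(N)+O(\log\log 3N)
\]
with an absolute implied constant. As $\kk$, $W$ and $L$ all vary, only finitely many similarity classes of quadratic lattices $(L,Q)$ occur below a given height.
\end{bigcorollary}

\subsection{Earlier work}

For a maximal quaternion order the volume is due to Kudla--Rapoport--Yang \cite{KRY} in the compact case, and to Bost and K\"uhn \cite{Kuh} for the modular curve. These are the only volume formulas used in our proof.

Bruinier--Howard \cite{BH} extended Howard's theorem to signature $(n-1,1)$, still for self-dual lattices and odd $D$. Yuan \cite{Yua} treated quaternionic Shimura curves over totally real fields. Guo \cite{Guo2,Guo3} treats the tautological bundle on unitary Shimura varieties over totally real fields other than $\Q$, for lattices of a few special local types and with the places above $2$ split. H\"ormann \cite{Hor} obtains volumes of orthogonal Shimura varieties modulo the logarithms of $2$ and of the primes whose square divides the discriminant.

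Two earlier results concern non-maximal orders. Autissier's formula \cite{Aut} for the heights of Hecke correspondences is the case of Theorem \ref{thmA} in which $A_L$ is a product of elliptic curves; its local terms are those of Theorem \ref{thmB} at split primes. Bruinier--Burgos--K\"uhn \cite[Theorem C]{BBK} computed the heights of compact Hirzebruch--Zagier divisors on Hilbert modular surfaces of prime discriminant, which are sums of volumes of the kind considered here. In a different setting, Cassaigne--Maillot \cite{CM} related heights of hypersurfaces to Igusa zeta functions.

Our argument is particular to curves. It does not remove the hypotheses of \cite{BH} when $n\ge3$.

\subsection{Outline of the proof}

The proof in \cite{How} rests on the structure of the bad fibers of a regular model. We use no such description. Instead we identify $W$ with $B$, so that all the $A_L$ are isogenous, and regard $\hgt(A_L)$ as a function of $L$.

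In \S\ref{s:surfaces} we attach to an inclusion $L\subset L'$ a number $c_p(L,L')$, which measures the change at $p$ in the \emph{second} Chern class of $\Omega_{A_L}$. Oort--Tate theory expresses the change in height through $c_p(L,L')$ and $c_p(L'^\vee,L^\vee)$; this use of finite group schemes follows Raynaud \cite{Ray}. We then show that $c_p(L,L')$ is a sum, over the nonzero points of $L'/L$, of intersection numbers of torsion sections with the zero section. This step is a nonarchimedean relative of the distribution relations for the Green current of Maillot--R\"ossler \cite{MR}.

It follows that $c_p$ comes from a distribution on $B\otimes\Q_p$. In \S\ref{s:lattices} we identify this distribution from its behavior under left multiplication, by a uniqueness argument in the style of Weil \cite{Wei2}, and evaluate the resulting integrals. The stated results are deduced in \S\ref{s:volumes}.

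\section{Quaternionic abelian surfaces}\label{s:surfaces}

Let $B$ be an indefinite quaternion algebra over $\Q$, possibly split, and fix a maximal order $\co_B$. Write $Q$ for the reduced norm and $[x,y]=\mathrm{Trd}(x\overline y)$ for its bilinear form. Duals of lattices in $B$ are taken with respect to this form.

\subsection{Lattices and models}\label{ss:models}

Fix $J\in B_\R$ with $J^2=-1$. For a lattice $L\subset B$, let $A_L$ be the abelian surface $B_\R/L$, with complex structure given by right multiplication by $J$. These surfaces are related as follows.
\begin{enumerate}
\item[(a)] An inclusion $L\subset L'$ induces an isogeny $A_L\to A_{L'}$ with kernel $L'/L$.
\item[(b)] Left multiplication by $b\in B^\times$ induces isomorphisms $A_L\iso A_{bL}$, compatible with (a).
\item[(c)] As $[xJ,yJ]=[x,y]$, the bilinear form identifies $A_{L^\vee}$ with the dual of $A_L$. The dual of $A_L\to A_{L'}$ is $A_{L'^\vee}\to A_{L^\vee}$.
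\end{enumerate}

If $B$ is a division algebra, let $\X_B$ be Drinfeld's moduli stack of abelian surfaces with $\co_B$-action, as in \cite{KRY}. If $B$ is split, let $\X_B$ be the compactified moduli stack of elliptic curves, equipped with the square of the universal semi-abelian scheme. In both cases $\X_B$ is proper over $\Z$.

Choose $J$ so that $A_{\co_B}$ lies over the generic point of $\X_B$, and let $\K\subset\C$ be the algebraic closure of the residue field of that point. All the $A_L$ are isogenous to $A_{\co_B}$. Hence they descend to $\K$, along with their homomorphisms and torsion points.

For $n\ge1$ let $\Sigma_n$ be the finite set of lattices between $n\co_B$ and $n^{-1}\co_B^\vee$. It is stable under duality. A \emph{model} for $\Sigma_n$ consists of an arithmetic surface $\X\to\X_B$ with function field $K\subset\K$, compatible with the chosen point, and a semi-abelian scheme over $\X$ extending $A_L$ for each $L\in\Sigma_n$. We require that all homomorphisms among these $A_L$, and all points of the kernels in (a), be defined over $K$. The semi-abelian schemes are again denoted $A_L$.

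Models exist. Indeed, by Gabber's lemma \cite{Del}, an abelian variety over the function field of an integral scheme of finite type over $\Z$ extends to a semi-abelian scheme after an alteration, and one then applies resolution of surface singularities \cite{Lip}. For the same reason any two models are dominated by a third.

Over a normal base, homomorphisms of semi-abelian schemes extend uniquely from the generic fiber \cite[Proposition I.2.7]{FC}. In particular the isogenies in (a) extend to $\X$. They are isogenies on every fiber, because they divide multiplication by an integer, and so they are flat and quasi-finite.

We always work on a model for which $\Sigma_n$ contains the finitely many lattices under discussion, and abbreviate
\[
\Omega_L=\Omega_{A_L},\qquad \omega_L=\omega_{A_L},\qquad \hgt(L)=\hgt(A_L).
\]
For $L\subset L'$, pullback of differentials gives inclusions $\Omega_{L'}\subset\Omega_L$ and $\omega_{L'}\subset\omega_L$. They are equalities away from the primes dividing $[L':L]$, and the second multiplies the norm \eqref{metric} by $[L':L]^{1/2}$. Thus $d=\deg(\omega_L)>0$ is independent of $L$, and all the metrics have the same singularities as the one pulled back from $\X_B$.

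The next theorem is \cite[Corollary 7.11.2]{KRY} when $B$ is a division algebra, and \cite[Corollary 6.2]{Kuh} when $B$ is split. See \cite[\S2.3 and \S5.3]{How} for these results in the normalization \eqref{metric}.

\begin{theorem}[Kudla--Rapoport--Yang, Bost, K\"uhn]\label{thm:base}
The maximal order has
\[
\hgt(\co_B)=-1-\frac{2\zeta'(-1)}{\zeta(-1)}+\frac12\sum_{p\mid\disc(B)}\frac{p+1}{p-1}\log(p).
\]
\end{theorem}

\subsection{Variation under isogeny}

Fix a prime $p$. For a coherent sheaf $\mathcal F$ on $\X$ supported in closed fibers, put
\[
\chi_p(\mathcal F)=\sum_i(-1)^i\,\ord_p|H^i(\X,\mathcal F)| .
\]
If $E$ is an effective divisor supported above $p$ and $\mathcal V$ is a vector bundle defined near $E$, the Riemann--Roch theorem gives
\begin{equation}\label{RR}
\chi_p(\mathcal V|_E)=\det(\mathcal V)\cdot E+\mathrm{rank}(\mathcal V)\,\chi_p(\co_E),
\end{equation}
where intersection numbers are taken over $\F_p$. The whole fiber $F=\mathrm{div}(p)$ satisfies $\omega_L\cdot F=d$ and $E\cdot F=0$.

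For $L\subset L'$ define
\begin{equation}\label{c def}
c_p(L,L')=\frac1d\Big(\chi_p(\Omega_L/\Omega_{L'})-\chi_p(\omega_L/\omega_{L'})\Big).
\end{equation}
This vanishes if $p\nmid[L':L]$, and it is additive in chains $L\subset L'\subset L''$. Under (b), the isogeny $A_L\to A_{p^{-1}L}$ is multiplication by $p$. So \eqref{RR} gives
\begin{equation}\label{c scalar}
c_p(L,p^{-1}L)=\frac{\chi_p(\Omega_L|_F)-2\chi_p(\omega_L|_F)}{d}=-1 .
\end{equation}

\begin{lemma}\label{lem:OT}
Suppose $[L':L]=p$. Let $E$ and $E^\vee$ be the divisors of the maps $\omega_{L'}\to\omega_L$ and $\omega_{L^\vee}\to\omega_{L'^\vee}$. Then $E+E^\vee=F$, and
\begin{equation}\label{c prime}
d\cdot c_p(L,L')=-\frac{E\cdot E}{p-1}-\omega_L\cdot E .
\end{equation}
\end{lemma}

\begin{proof}
We may base change to $\Z_p$. The kernel $G$ of $A_L\to A_{L'}$ is flat, quasi-finite and separated, of generic rank $p$, and
\[
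e^*\Omega^1_{G/\X}=\Omega_L/\Omega_{L'} .
\]
At a point of $E$ the fiber of $G$ is not \'etale, so it has rank at least $p$. Over the henselization at that point, the finite part of $G$ therefore contains the generic fiber. By flatness it is all of $G$. Hence $G$ is finite over a neighborhood $U$ of $E$.

By Oort--Tate \cite{OT}, the group scheme $G|_U$ is described by a line bundle $\mathcal M$ and a map $a:\mathcal M^{\otimes p}\to\mathcal M$. Locally it is cut out by the equation $z^p=az$, where $z$ is a generator of $\mathcal M$. Thus $\Omega_L/\Omega_{L'}=\mathrm{coker}(a)$. Comparing Fitting ideals shows that $\mathrm{div}(a)=E$, and so
\[
\Omega_L/\Omega_{L'}\iso\mathcal M|_E,\qquad \mathcal M^{\otimes(1-p)}\iso\co(E)|_U .
\]
As $\omega_L/\omega_{L'}=\omega_L|_E$, formula \eqref{c prime} follows from \eqref{RR}.

The equality $E+E^\vee=F$ is a case of Raynaud's duality theorem \cite{Ray}, and we recall the argument. It can be checked over the completed strict henselization $R$ of $\X$ at the generic point of a component of $F$. If $A_L$ is an abelian scheme over $R$, the dual isogeny has as kernel the Cartier dual of $G$. The product of the two Oort--Tate parameters is $p$ times a unit, which is the claim.

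Otherwise, $B$ acts on the rational character group of the toric part of the special fiber. That group must then have rank $2$, so the special fiber is a torus. By the uniformization of \cite[Chapters II and III]{FC}, the generic fiber of $A_L$ is a quotient $\mathrm{Hom}(X,\mathbb G_m)/Y$ with $X$ and $Y$ free of rank $2$, and duality interchanges $X$ and $Y$. Use primes for the corresponding data of $A_{L'}$. The isogeny induces injections $X'\to X$ and $Y\to Y'$ with $[X:X']\cdot[Y':Y]=p$. Over $R$ we have $\Omega_L=X\otimes R$ and $\Omega_{L^\vee}=Y\otimes R$, so these two indices are local equations for $E$ and $E^\vee$.
\end{proof}

On passing to a larger model, both $d$ and the right side of \eqref{c prime} are multiplied by the degree of the extension of function fields. Every inclusion of lattices is a chain of inclusions of prime index, so $c_p(L,L')$ is independent of the model. From (b) we now obtain
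\begin{equation}\label{c invariance}
c_p(bL,bL')=c_p(L,L')\qquad\mbox{for all }b\in B^\times .
\end{equation}

\begin{proposition}\label{prop:variation}
For any lattices $L\subset L'$ in $B$,
\[
\hgt(L')-\hgt(L)=\sum_p\big(c_p(L,L')-c_p(L'^\vee,L^\vee)\big)\log(p).
\]
\end{proposition}

\begin{proof}
Both sides are additive in chains, so we may assume $[L':L]=p$. Write the Picard group of $\X$ additively, so that
\[
\omega_{L'}=\omega_L-E,\qquad \omega_{L^\vee}=\omega_{L'^\vee}-E^\vee .
\]
Since $E+E^\vee$ is principal, $\omega_L-\omega_{L^\vee}=\omega_{L'}-\omega_{L'^\vee}$. The same holds for every inclusion of prime index in $\Sigma_n$, and so the class $\omega_M-\omega_{M^\vee}$ is independent of $M\in\Sigma_n$. Replacing $M$ by $M^\vee$ shows that this class is $2$-torsion. In particular $\omega_{L'^\vee}$ and $\omega_L-E$ have the same intersection number with every vertical divisor.

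Apply \eqref{c prime} to $L'^\vee\subset L^\vee$. As $E^\vee=F-E$, we find
\begin{align*}
d\cdot c_p(L'^\vee,L^\vee)&=-\frac{E\cdot E}{p-1}-(\omega_L-E)\cdot(F-E)\\
&=-\frac{E\cdot E}{p-1}-d+\omega_L\cdot E-E\cdot E .
\end{align*}
Subtracting this from \eqref{c prime} gives
\begin{equation}\label{c difference}
d\cdot\big(c_p(L,L')-c_p(L'^\vee,L^\vee)\big)=E\cdot E-2\,\omega_L\cdot E+d .
\end{equation}

On the other hand $\widehat\omega_{L'}=\widehat\omega_L-\widehat E$, where $\widehat E$ is $\co(E)$ with the constant metric $\|1\|=\sqrt p$. We have
\[
\langle\widehat\omega_L,\widehat E\rangle=\big(\omega_L\cdot E-\tfrac d2\big)\log(p),\qquad
\langle\widehat E,\widehat E\rangle=(E\cdot E)\log(p).
\]
Hence $\langle\widehat\omega_{L'},\widehat\omega_{L'}\rangle-\langle\widehat\omega_L,\widehat\omega_L\rangle$ is $\log(p)$ times the right side of \eqref{c difference}.
\end{proof}

\subsection{Torsion sections}

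Fix a prime $p$ and a lattice $L$, and write $A=A_L\to\X$. Let $\mathcal F$ be a coherent sheaf on $A$ whose support does not meet the zero section in characteristic $0$. The sheaves
\[
\Tor_i(\mathcal F)=\mathcal Tor_i^{\co_A}(\mathcal F,e_*\co_\X)
\]
can be viewed as coherent sheaves on $\X$ supported in closed fibers. They vanish for $i>2$, because $e$ is a regular immersion of codimension $2$. The integer
\[
I(\mathcal F)=\sum_i(-1)^i\chi_p\big(\Tor_i(\mathcal F)\big)
\]
is additive in short exact sequences of such $\mathcal F$.

\begin{lemma}\label{lem:small support}
If the support of $\mathcal F$ has dimension at most $1$, then $I(\mathcal F)=0$.
\end{lemma}

\begin{proof}
By d\'evissage we may take $\mathcal F=\co_Z$, with $Z$ integral of dimension at most $1$. If $Z$ lies in the zero section, it is a point or a proper curve over a finite field, and $\Tor_i(\mathcal F)=\bigwedge^i\Omega_L|_Z$. The alternating sum of these bundles has rank $0$ and trivial determinant, so its Euler characteristic is $0$.

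Otherwise $Z$ meets the zero section in finitely many closed points. At each of them, $\Tor_i(\mathcal F)$ is the Koszul homology of a sequence of two elements in a local ring of dimension at most $1$. The alternating sum of the lengths is $0$, because the length of the sequence exceeds the dimension \cite[Chapter IV, \S A.3]{Ser}.
\end{proof}

Let $\one_M$ denote the characteristic function of a set $M$.

\begin{proposition}\label{prop:linear}
Let $L_1,\ldots,L_r$ be lattices containing $L$, and suppose $a_1,\ldots,a_r\in\C$ satisfy $\sum a_i\one_{L_i}=0$. Then
\[
\sum_i a_i\,c_p(L,L_i)=0 .
\]
\end{proposition}

\begin{proof}
Choose one model for all of these lattices. For a nonzero torsion point $t\in A(K)$, let $Z_t\subset A$ be its Zariski closure. The zero section is open in $A[k]_{/\Q}$ for every $k\ge 1$, so $Z_t$ does not meet it in characteristic $0$. We claim that, for $L'$ any one of the $L_i$,
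\begin{equation}\label{torsion sum}
d\cdot c_p(L,L')=\sum_{t\in L'/L,\ t\neq0}I(\co_{Z_t}).
\end{equation}
The summand depends on $t$ but not on $L'$, so the claim implies the proposition.

Let $G$ be the kernel of $\phi:A\to A_{L'}$, and define $\mathcal J$ by the exact sequence
\[
0\to\mathcal J\to\co_G\to e_*\co_\X\to0 .
\]
As $G_{/\Q}$ is \'etale, $I(\mathcal J)$ is defined. The natural map $\mathcal J\to\bigoplus_{t\ne0}\co_{Z_t}$ is an isomorphism over the generic point of $\X$. Since $G$ is quasi-finite, its kernel and cokernel have support of dimension at most $1$. By Lemma \ref{lem:small support}, the right side of \eqref{torsion sum} equals $I(\mathcal J)$.

Locally along the zero section, choose regular sequences $z=(z_1,z_2)$ and $z'=(z'_1,z'_2)$ defining the zero sections of $A$ and $A_{L'}$. As $\phi$ is flat, $\phi^*z'$ is a regular sequence defining $G$. Write $\phi^*z'=Tz$ for a $2\times2$ matrix $T$. The exterior powers of $T$ define a map of Koszul complexes lifting $\co_G\to e_*\co_\X$, and $e^*T$ represents $\Omega_{L'}\to\Omega_L$. Thus $\Tor_i(\co_G)\to\Tor_i(e_*\co_\X)$ is the natural map
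\[
\textstyle\bigwedge^i\Omega_{L'}\to\bigwedge^i\Omega_L .
\]
It is injective for all $i$, and bijective for $i=0$. The long exact sequence now gives
\[
\Tor_0(\mathcal J)=\Omega_L/\Omega_{L'},\qquad\Tor_1(\mathcal J)=\omega_L/\omega_{L'},\qquad\Tor_2(\mathcal J)=0 .
\]
Comparison with \eqref{c def} proves \eqref{torsion sum}.
\end{proof}

\section{Local lattices}\label{s:lattices}

In this section $p$ is any prime, $B_p$ is a quaternion algebra over $\Q_p$, and lattices are $\Z_p$-lattices in $B_p$. We drop $p$ from the notation $\ord_p$, $\mu_p$ and $\delta_p$. Fix a character $\psi$ of $\Q_p$ with kernel $\Z_p$. Let $\epsilon=1$ if $B_p$ is split, and $\epsilon=-1$ otherwise.

\subsection{Gauss sums}

Let $Q$ be a nonzero multiple of the reduced norm. Call $Q$ \emph{primitive} on a lattice $L$ if $Q(L)$ generates $\Z_p$. In that case $Q(L^\vee)$ generates $p^{-m}\Z_p$ for some $m\ge0$, and $p^m$ is the level of $L$. The discriminant of $Q$ is a square, so $[L^\vee:L]=p^{2r}$ for an integer $r\ge0$. Using Haar measures of total mass $1$, define
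\[
g_j=\int_{\Z_p^\times}\int_L\psi\big(p^{-j}uQ(x)\big)\,dx\,du .
\]

\begin{proposition}\label{prop:gauss}
Suppose that $Q$ is primitive on $L$.
\begin{enumerate}
\item We have $0\le\mu(L)\le 2/(p-1)$.
\item We have $\mu(L)=\frac{1}{p-1}+\sum_{j\ge1}g_j$, and $g_j=\epsilon p^{r-2j}$ for all $j\ge m$.
\item If $m\le1$ then
\[
\mu(L)=\frac1{p-1}+\frac{\epsilon p^m}{p^2-1},\qquad \delta(L)=\frac m2+\frac{1-\epsilon p^m}{p^2-1}.
\]
If $m=0$ then $\epsilon=1$, and so $\delta(L)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $v\in L$ with $Q(v)$ a unit, and write $L=\Z_pv\oplus L_1$. For $y\in L_1$ we have
\[
Q(tv+y)=Q(v)(t-\alpha)(t-\beta)
\]
with $\alpha$ and $\beta$ integral over $\Z_p$. If $t_0\in\Z_p$ is as close as possible to $\alpha$, then $\ord(t-\alpha)\le\ord(t-t_0)$ for all $t\in\Z_p$. The mean of $\ord(t-t_0)$ is $1/(p-1)$. The same applies to $\beta$, and (1) follows.

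For nonzero $a\in\Z_p$, the mean of $\psi(p^{-j}ua)$ over $u\in\Z_p^\times$ is $1$ if $j\le\ord(a)$, is $-1/(p-1)$ if $j=\ord(a)+1$, and is $0$ otherwise. The sum over $j\ge1$ is thus $\ord(a)-1/(p-1)$. Integrating with $a=Q(x)$ gives the first claim of (2).

For the second claim we use Weil's formula \cite{Wei1}, in which the measure is self-dual and the constant is $\epsilon$ for every multiple of the reduced norm:
\[
\int_{B_p}\Phi(x)\psi\big(tQ(x)\big)\,dx=\epsilon\,|t|^{-2}\int_{B_p}\widehat\Phi(y)\psi\big(-t^{-1}Q(y)\big)\,dy .
\]
Take $\Phi=\one_L/\vol(L)$ and $t=p^{-j}u$ with $j\ge m$. Then $\widehat\Phi=\one_{L^\vee}$, the character on the right is trivial on $L^\vee$, and $\vol(L^\vee)=p^r$. This proves (2).

If $m=0$ then $L^\vee=L$, so $r=0$ and $\epsilon=g_0=1$. If $m=1$ then $L\subsetneq L^\vee\subsetneq p^{-1}L$, so $r=1$. In both cases (2) gives the formula for $\mu(L)$. The form $p^mQ$ is primitive on $L^\vee$, again of level $p^m$. Hence $\mu(L^\vee)=\mu(L)-m$, and the formula for $\delta(L)$ follows from \eqref{delta}.
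\end{proof}

Each $g_j$ is rational, so $\mu(L)$ and $\delta(L)$ are rational. Applying (1) to $(L,Q)$ and to $(L^\vee,p^mQ)$ shows that
\begin{equation}\label{delta bounds}
-\frac{p}{p^2-1}\ \le\ \delta(L)-\frac m2\ \le\ \frac{p+2}{p^2-1}.
\end{equation}

\subsection{Equivariant distributions}

In this subsection $Q$ is the reduced norm. Let $\mathcal S(B_p)$ be the space of locally constant, compactly supported functions $B_p\to\C$. A \emph{distribution} is a linear functional on this space. An element $g\in B_p^\times$ acts by $(g\Phi)(x)=\Phi(g^{-1}x)$. We will use the fact that a homogeneous space of a $p$-adic group carries at most one invariant distribution up to scaling \cite[\S1]{BZ}.

\begin{lemma}\label{lem:unique}
A distribution $T$ satisfying $T(g\Phi)=|Q(g)|^2\,T(\Phi)$ for all $g\in B_p^\times$ is a multiple of the additive Haar measure.
\end{lemma}

\begin{proof}
The Haar measure has the stated property. On the open set $B_p^\times$ the distribution $|Q|^{-2}T$ is left invariant. After subtracting a multiple of the Haar measure, we may therefore assume that $T$ is supported on $Q=0$.

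Suppose that $B_p=M_2(\Q_p)$. The restriction of $T$ to $B_p\smallsetminus\{0\}$ is then a distribution on the set of matrices of rank one. Write such a matrix as a column vector times a row vector, and normalize the row vector to be $(1,a)$ with $a\in\Z_p$, or $(a,1)$ with $a\in p\Z_p$. This identifies the set with
\[
(\Q_p^2\smallsetminus\{0\})\times\mathbb P^1(\Q_p),
\]
with $\mathrm{GL}_2(\Q_p)$ acting through the first factor. Fix a locally constant function $\Phi_2$ on the second factor. The distribution $\Phi_1\mapsto T(\Phi_1\otimes\Phi_2)$ is invariant under $\mathrm{SL}_2(\Q_p)$, so it is a multiple of the Haar measure of $\Q_p^2$. That measure transforms by $|\det g|$ and not by $|\det g|^2$, so the multiple is $0$.

Whether or not $B_p$ is split, we conclude that $T$ is supported at the origin. It is then invariant under $B_p^\times$, and hence is $0$.
\end{proof}

\begin{proposition}\label{prop:characterization}
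Let $f$ be a real valued function on the set of lattices in $B_p$ with the following properties.
\begin{enumerate}
\item $f(gL')-f(gL)=f(L')-f(L)$ for all $L$, $L'$ and all $g\in B_p^\times$.
\item $f(p^{-1}L)=f(L)-1$ for all $L$.
\item Any finite linear relation $\sum a_i\one_{L_i}=0$ implies $\sum a_if(L_i)=0$.
\end{enumerate}
Then $f(L)+\frac12\mu(L^\vee)$ is independent of $L$.
\end{proposition}

\begin{proof}
By (1), the difference $\theta(g)=f(gL)-f(L)$ is independent of $L$, and so $\theta:B_p^\times\to\R$ is a homomorphism. It vanishes on every element that stabilizes a lattice, and these elements generate the kernel of $\ord\circ Q$. Together with (2), this shows that $\theta(g)=\frac12\ord\,Q(g)$.

Put $u(L)=f(L^\vee)+\frac12\mu(L)$; we must show that $u$ is constant. The relations
\[
(gL)^\vee=\overline g^{-1}L^\vee,\qquad\mu(gL)=\mu(L)+\ord\,Q(g)
\]
imply that $u(gL)=u(L)$.

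Suppose $\sum a_i\one_{L_i}=0$. Integrating against $\ord\,Q$ gives
\[
\sum a_i\vol(L_i)\mu(L_i)=0 .
\]
Taking Fourier transforms gives $\sum a_i\vol(L_i)\one_{L_i^\vee}=0$, and so, by (3),
\[
\sum a_i\vol(L_i)f(L_i^\vee)=0 .
\]
Hence $T(\one_L)=\vol(L)u(L)$ defines a linear functional on the span of the functions $\one_L$.

This span is the space of $\Z_p^\times$-invariant elements of $\mathcal S(B_p)$. Indeed, for $t\notin L$ the $\Z_p^\times$-orbit of the coset $t+L$ is the complement of the lattice $p\Z_pt+L$ in the lattice $\Z_pt+L$. Extend $T$ to all of $\mathcal S(B_p)$ by first averaging over $\Z_p^\times$. As $\vol(gL)=|Q(g)|^2\vol(L)$, the extension satisfies the hypothesis of Lemma \ref{lem:unique}. It is therefore a multiple of the Haar measure, which means that $u$ is constant.
\end{proof}

\subsection{Hermitian lattices}\label{ss:hermitian}

Let $\co=\co_\kk\otimes\Z_p$, with different $\mathfrak d=\sqrt{-D}\,\co$. Let $L$ be an $\co$-lattice in $W\otimes\Q_p$. The form $Q(x)=\langle x,x\rangle$ is a quaternion norm form (see \S\ref{s:volumes}), so Proposition \ref{prop:gauss} applies. Rescale so that $Q$ is primitive on $L$, let $p^m$ be the level, and put
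\[
\sigma(L)=\mu(L)-\frac1{p-1}.
\]

\begin{proposition}\label{prop:hermitian}
We have $\delta(L)=\frac m2+\frac1{p^2-1}-\sigma(L)$. If $m\ge1$, then
\[
\sigma(L)=\frac{1}{p^2-1}\cdot
\begin{cases}
1+p^\circ-(p^\circ)^{1-m}&\mbox{if }p\nmid D,\\[2pt]
p^\circ p^{1-m}&\mbox{if }p\mid D.
\end{cases}
\]
\end{proposition}

\begin{proof}
After rescaling by a unit, choose $v_1\in L$ with $Q(v_1)=1$. This vector is not divisible by any prime of $\co$, so it extends to an $\co$-basis $v_1,v_2$. Then $b=\langle v_1,v_2\rangle$ lies in $\mathfrak d^{-1}$, and $c=Q(v_2)$ lies in $\Z_p$. Setting $\Delta=D(\Nm(b)-c)$, we have
\begin{align}
Q(xv_1+yv_2)&=\Nm(x)+\Tr(bx\overline y)+c\,\Nm(y)\label{Q coordinates}\\
&=\Nm(x+\overline by)-\Delta D^{-1}\Nm(y).\label{Q square}
\end{align}
The lattice $L^\vee$ is $\mathfrak d^{-1}$ times the hermitian dual of $L$. Inverting the Gram matrix shows that, in a suitable basis of $L^\vee$, the form $Q$ is
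\[
-\Delta^{-1}\big(c\,\Nm(x)-\Tr(bx\overline y)+\Nm(y)\big).
\]
The substitution $(x,y)\mapsto(\overline y,-\overline x)$ turns this into $-\Delta^{-1}$ times \eqref{Q coordinates}. Hence
\[
m=\ord(\Delta),\qquad\mu(L^\vee)=\mu(L)-m,
\]
which proves the first claim.

Suppose $p\nmid D$, and write $q=p^\circ$. Then $b\in\co$, so \eqref{Q square} diagonalizes $Q$ over $\co$. The Gauss sum $\int_\co\psi(t\,\Nm(x))\,dx$ is $1$ if $t\in\Z_p$, and is $q^{-j}$ if $\ord(t)=-j\le0$. Thus $g_j=q^{-j}$ for $1\le j\le m$, and $g_j=q^{m-2j}$ for $j\ge m$. By Proposition \ref{prop:gauss},
\[
\sigma(L)=\frac{1-q^{-m}}{q-1}+\frac{q^{-m}}{q^2-1}=\frac{1+q-q^{1-m}}{p^2-1}.
\]

Suppose now that $p\mid D$, and let $\pi\in\co$ be a uniformizer. The case $m=1$ is Proposition \ref{prop:gauss}(3). Assume $m\ge2$. We claim that there is an $a\in\co$ with
\[
Q(xv_1+yv_2)\equiv\Nm(x+ay)\pmod p
\]
for all $x,y\in\co$. To see this, note that $\Nm(b\sqrt{-D})=\Delta+Dc$.

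If $p$ is odd, this norm is divisible by $p$, and so $b\in\co$. As $p$ divides $\Delta/D$, the claim follows from \eqref{Q square}, with $a=\overline b$. If $p=2$, the norm is divisible by $4$, and so $b\in2\mathfrak d^{-1}$. The middle term of \eqref{Q coordinates} is then even. The norm modulo $2$ is the reduction map $\co\to\F_2$, so the claim holds with $a=c$.

It follows that $L'=\{v\in L:Q(v)\in p\Z_p\}$ is an $\co$-sublattice of index $p$. It contains $\pi v_1$, so $p^{-1}Q$ is primitive on $L'$. Passing to $L'$ multiplies the determinant of the hermitian Gram matrix by $p$ up to a unit, and rescaling the form divides it by $p^2$. Thus $(L',p^{-1}Q)$ has level $p^{m-1}$. Since $Q$ takes unit values on $L\smallsetminus L'$,
\[
\mu(L,Q)=\frac1p\big(1+\mu(L',p^{-1}Q)\big).
\]
This says that $\sigma(L,Q)=p^{-1}\sigma(L',p^{-1}Q)$, and induction on $m$ completes the proof.
\end{proof}

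\section{Arithmetic volumes of unitary Shimura curves}\label{s:volumes}

Return to the notation of \S\ref{ss:intro curves}. We identify $W$ with the indefinite quaternion algebra $B$ as in \cite[\S3.1]{How}, where no condition is imposed on $D$. The field $\kk$ embeds in $B$ and acts by left multiplication, the form $\langle x,x\rangle$ is the reduced norm, and $\mathrm{SU}(W)$ is the group $B^1$ of norm one elements, acting on the right.

The complex structure attached to $z\in\mathcal H$ lies in $\mathrm{SU}(W_\R)$, so it is right multiplication by some $J\in B_\R$ with $J^2=-1$. Hence the abelian surfaces $A_L$ of \S\ref{ss:models} are the geometric generic fibers of the families of \S\ref{ss:intro curves}, and $\hgt(A_L)=\hgt(L)$. Every indefinite $B$ arises in this way, from any quadratic imaginary subfield.

Choose the maximal order $\co_B$ to contain the right order of $L$. The Hodge bundle on $\co_B^1\backslash\mathcal H$ has degree $\frac1{12}\prod_{p\mid\disc(B)}(p-1)$, and the isogeny does not affect degrees. Therefore
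\begin{equation}\label{degree}
\deg_\C(\omega_{A_L/C_L})=\frac{[\co_B^1:\mathrm{SU}(L)]}{12\cdot[\mathrm U(L):\mathrm{SU}(L)]}\prod_{p\mid\disc(B)}(p-1).
\end{equation}

\subsection{The volume formula}

\begin{proposition}\label{prop:c formula}
For any prime $p$ and any lattices $L\subset L'$ in $B$,
\[
c_p(L,L')=\frac{\mu_p(L^\vee)-\mu_p(L'^\vee)}{2}.
\]
\end{proposition}

\begin{proof}
As $c_p$ is additive in chains, and any two lattices contain a third, there is a function $f$ on lattices in $B$ with
\[
c_p(L,L')=f(L')-f(L).
\]
Because $c_p$ vanishes on inclusions of index prime to $p$, the value $f(L)$ depends only on $L\otimes\Z_p$. Every lattice in $B_p=B\otimes\Q_p$ is of this form, so $f$ is a function on lattices in $B_p$. We check the three hypotheses of Proposition \ref{prop:characterization}.

Property (1) holds for $g\in B^\times$ by \eqref{c invariance}. It then holds for all $g\in B_p^\times$, because $B^\times$ is dense and the stabilizer of a lattice is open. Property (2) is \eqref{c scalar}.

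For (3), suppose we are given a relation $\sum a_i\one_{M_i}=0$ among lattices in $B_p$. Choose lattices $L_i\subset B$ with $L_i\otimes\Z_p=M_i$ that agree with $\co_B$ at all other primes. Then $\sum a_i\one_{L_i}=0$ on $B$, and evaluation at the origin gives $\sum a_i=0$. If $L$ is the intersection of the $L_i$, Proposition \ref{prop:linear} shows that
\[
\sum a_if(L_i)=\sum a_i\,c_p(L,L_i)=0 .
\]
We conclude that $f(L)+\frac12\mu_p(L^\vee)$ is constant.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
For $L\subset L'$, Proposition \ref{prop:c formula} gives
\begin{align*}
c_p(L,L')-c_p(L'^\vee,L^\vee)&=\frac{\mu_p(L^\vee)-\mu_p(L'^\vee)}2-\frac{\mu_p(L')-\mu_p(L)}2\\
&=\delta_p(L')-\delta_p(L).
\end{align*}
By Proposition \ref{prop:gauss}(3), $\delta_p(L)=0$ for all $p$ not dividing the level of $L$. Proposition \ref{prop:variation} now shows that
\[
\hgt(L)-\sum_p\delta_p(L)\log(p)
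\]
takes the same value on all lattices in $B$.

The lattice $\co_B$ has level $\disc(B)$. For $p\mid\disc(B)$, Proposition \ref{prop:gauss}(3) with $m=1$ and $\epsilon=-1$ gives
\[
\delta_p(\co_B)=\frac12\cdot\frac{p+1}{p-1}.
\]
By Theorem \ref{thm:base}, the common value is therefore $-1-2\zeta'(-1)/\zeta(-1)$. This proves Theorem \ref{thmA}. Theorem \ref{thmB} follows from Proposition \ref{prop:hermitian}.
\end{proof}

\subsection{Bounds for the height}

\begin{proof}[Proof of Corollary \ref{corC}]
For the first claim we show that $\delta_p(L)\ge\delta_p(\co_B)$ for every $p$, with equality if and only if $m=\ord_p(N)$ equals $\ord_p(\disc(B))$.

Suppose that $B_p$ is split, so that $\delta_p(\co_B)=0$. By Proposition \ref{prop:gauss}(3), $\delta_p(L)$ is $0$ if $m=0$ and is positive if $m=1$. If $m\ge2$, it is positive by \eqref{delta bounds}.

Suppose that $B_p$ is a division algebra, with maximal order $R$ and uniformizer $\Pi$. Normalize $\vol(R)=1$. The set where $\ord_pQ\ge k$ is $\Pi^kR$, which has volume $p^{-2k}$. We claim that a lattice $M\subset B_p$ of volume $p^{-n}$ satisfies
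\[
\mu_p(M)\le\frac n2+\frac1{p^2-1},
\]
with equality if and only if $M=\Pi^kR$ for some $k$. Multiplying by a power of $\Pi$ reduces this to $n\in\{0,1\}$. In these cases
\[
\mu_p(M)\le\sum_{k\ge1}\frac{\vol(\Pi^kR)}{\vol(M)}=\frac{p^n}{p^2-1}.
\]
For $n=0$, equality holds if and only if $M\subset R$, that is, $M=R$. For $n=1$, the right side is strictly less than $\frac12+\frac1{p^2-1}$. This proves the claim.

As $R^\vee=\Pi^{-1}R$, the exponents $n$ of $M=L\otimes\Z_p$ and of $M^\vee$ sum to $-2$. Hence
\[
\delta_p(L)\ge\frac12+\frac1{p-1}=\delta_p(\co_B).
\]
Equality forces $M=\Pi^kR$, and so $m=1$. Conversely, $m=1$ gives equality by Proposition \ref{prop:gauss}(3).

The asymptotic formula follows from Theorem \ref{thmA}, the bounds \eqref{delta bounds}, and the estimate $\sum_{p\mid N}p^{-1}\log(p)=O(\log\log 3N)$. In particular, a bound on $\hgt(A_L)$ gives a bound on $N$. After rescaling so that $\mathfrak n(L)=1$ we have $NL^\vee\subset L$, so the determinant of $(L,Q)$ is at most $N^4$. There are only finitely many isometry classes of integral quadratic lattices of rank $4$ and bounded nonzero determinant.
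\end{proof}

\end{document}
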